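# A half-page proof of the Prodan–Garcia–Putinar resolvent estimate in a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prodan, Garcia and Putinar used the theory of complex symmetric operators to prove an explicit exponential bound on the resolvent of a magnetic Schrödinger operator in a spectral gap. We prove their theorem, with the same hypotheses, rate and prefactor, by one energy estimate applied to one function. The point is that the first-order term created by an exponential weight only has to be estimated on the lower band, where it is already bounded. The same computation gives a better prefactor, an explicit bound on the density matrix, and an extension to unbounded domains.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^d$ be a bounded domain with smooth boundary, and let $\mathbf A$ be a smooth real vector potential. Let $v\ge0$ be relatively bounded with respect to the Dirichlet Laplacian, with bound less than one. Put
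$$D=\nabla+i\mathbf A,\qquad H=-D^2+v\quad\text{on}\quad \mathcal D=H^2(\Omega)\cap H^1_0(\Omega).$$
Assume that
$$\sigma(H)\subset[0,E_-]\cup[E_+,\infty),\qquad 0<E_-<E_+,$$
and let $P_-$ and $P_+$ be the spectral projections of the lower and upper bands.

Given $x_1,x_2$ and $\epsilon>0$, let $\chi_j\in L^2(\Omega)$ be the indicator of the $\epsilon$-ball about $x_j$. Let $\omega_\epsilon$ be the volume of an $\epsilon$-ball in $\mathbb R^d$. For $E\in(E_-,E_+)$, the averaged Green function is
$$\bar G_E(x_1,x_2)=\omega_\epsilon^{-2}\langle\chi_1,(H-E)^{-1}\chi_2\rangle .$$
Inner products are linear in the second argument. For $q\ge0$ write
$$a=E_+-E-q^2,\qquad b=E+q^2-E_-,\qquad F=\sqrt{\frac{ab}{4E_-}},$$
and let $q_c$ be the positive solution of $q=F$.

**Theorem 1** (Prodan–Garcia–Putinar [PGP, Theorem 3.1]). *For $0\le q<q_c$,*
$$|\bar G_E(x_1,x_2)|\le\frac{\omega_\epsilon^{-1}e^{2q\epsilon}}{\min(a,b)\,(1-q/F)}\;e^{-q|x_1-x_2|}.$$

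The expression $ab-4E_-q^2$ is a concave quadratic in $q^2$ that is positive at $0$. So $q_c$ is well defined, and $0\le q<q_c$ implies $a,b>0$ and $q<F$. In particular, $\min(a,b)$ is the quantity written $\min|E_\pm-E-q^2|$ in [PGP].

This is the main estimate of [PGP]. That paper's separate application to resonances is not treated here.

### Previous proofs

Conjugation by an exponential weight goes back to Combes and Thomas [CT]. Barbaroux, Combes and Hislop [BCH] obtained a decay rate proportional to the square root of the distance to the band edge. Accounts of their method are in [H], [S] and [EHS, §3.1]. It multiplies the conjugated operator on both sides by the square root of a resolvent, to make it bounded. It then proves an invertibility lemma by testing against $P_+f-P_-f$, and transfers the inverse back.

Prodan [P, §3] optimized this method, again through an auxiliary proposition on bounded operators. Faure [Fa, §7] recently gave a quadratic-form argument for Lipschitz weights on manifolds. It uses an operator factorization of the form and has different constants.

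The constants in Theorem 1 are due to [PGP]. Their proof uses the same test vector, together with the antilinear eigenvalue theory of [GP] and a two-sided multiplication by $|H-E-q^2|^{-1/2}$.

### What is new

The proof in Section 2 keeps the weight of [CT] and the test vector of [BCH], and I claim no novelty for either. What is new is that these two devices give the full theorem directly. There is no reduction to bounded operators, no operator square root, no invertibility lemma and no complex symmetry.

Section 2 is the complete proof, and Section 3 compares it with the earlier ones. Section 4, which is not needed for Theorem 1, strengthens the results of [PGP] in three ways.

## 2. Proof of Theorem 1

Choose $\mathbf q\in\mathbb R^d$ with $|\mathbf q|=q$ and $\mathbf q\cdot(x_1-x_2)=q|x_1-x_2|$. Put $W=e^{\mathbf q\cdot x}$ and $K=2\mathbf q\cdot D$. Multiplication by $W^{\pm1}$ preserves $\mathcal D$, and $WDW^{-1}=D-\mathbf q$. Hence
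$$W(H-E)W^{-1}=H-E-q^2+K\quad\text{on }\mathcal D.\tag{1}$$
Integration by parts shows that $K$ is skew-symmetric on $\mathcal D$.

Let $f\in\mathcal D$, and write $f_\pm=P_\pm f\in\mathcal D$ and $g=(H-E-q^2+K)f$. Since $v\ge0$,
$$\|Kf_-\|^2\le4q^2\|Df_-\|^2\le4q^2\langle f_-,Hf_-\rangle\le4q^2E_-\|f_-\|^2.\tag{2}$$

Pair $g$ with $f_+-f_-$, which has norm $\|f\|$. By skew-symmetry, the terms $\langle f_\pm,Kf_\pm\rangle$ are purely imaginary, and $-\langle f_-,Kf_+\rangle=\langle Kf_-,f_+\rangle$. Therefore
$$
\begin{aligned}
\|f\|\,\|g\|&\ge\operatorname{Re}\langle f_+-f_-,g\rangle\\
&=\langle f_+,(H-E-q^2)f_+\rangle+\langle f_-,(E+q^2-H)f_-\rangle+2\operatorname{Re}\langle f_+,Kf_-\rangle\\
&\ge a\|f_+\|^2+b\|f_-\|^2-4q\sqrt{E_-}\,\|f_+\|\,\|f_-\|.
\end{aligned}\tag{3}
$$
The subtracted term equals $(q/F)\cdot2\sqrt{ab}\,\|f_+\|\|f_-\|$, so it is at most $(q/F)(a\|f_+\|^2+b\|f_-\|^2)$. Thus
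$$\|g\|\ge\min(a,b)\,(1-q/F)\,\|f\|.\tag{4}$$

Now take $f=W(H-E)^{-1}\chi_2$, so that $g=W\chi_2$ by (1). Then
$$
\omega_\epsilon^2\,|\bar G_E(x_1,x_2)|=|\langle W^{-1}\chi_1,f\rangle|
\le\frac{\|W^{-1}\chi_1\|\,\|W\chi_2\|}{\min(a,b)(1-q/F)}
\le\frac{\omega_\epsilon\,e^{2q\epsilon}\,e^{-q|x_1-x_2|}}{\min(a,b)(1-q/F)}.\qquad\blacksquare
$$

## 3. What has been removed

The proof uses the product rule, integration by parts, the Cauchy–Schwarz inequality, and $2st\le s^2+t^2$. Its only spectral input is that $H\le E_-$ on the lower band and $H\ge E_+$ on the upper band.

| Step in [PGP] | Replacement |
|---|---|
| Refined polar decomposition, antilinear eigenbasis and norm formula, imported from [GP] | Not needed |
| Compactness of the resolvent | Not needed |
| Doubling the space and reversing the magnetic field to create a complex symmetry | Not needed |
| A coupled eigenvalue system, with one estimate for each equation | The single pairing (3) |
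| The auxiliary operator $B_{\mathbf q}$, built from two inverse square roots and estimated by inserting two more square roots and taking a limit | The line (2) |

The last row also separates this proof from the method of [BCH], which does not use complex symmetry. That method regularizes $K$ because $K$ is unbounded. In (3), however, $K$ acts only on $f_-$, where (2) bounds it. Nor is there an inverse to construct, because the function to be estimated is given explicitly.

## 4. Three consequences of the computation

Write $G=E_+-E_-$ for the width of the gap and $m=(E_++E_-)/2$ for its midpoint.

### 4.1 A better prefactor

**Proposition 2.** *Let $\operatorname{Re}z=E\in(E_-,E_+)$ and $|\mathbf q|=q<q_c$. Then*
$$\|W(H-z)^{-1}W^{-1}\|\le\frac1\delta,\qquad\text{where}\quad\delta=\frac G2-\sqrt{(E+q^2-m)^2+4E_-q^2}.$$
*Moreover, $\delta\ge\min(a,b)(1-q/F)$.*

*Proof.* Replacing $E$ by $z$ in the definition of $g$ changes $\langle f_+-f_-,g\rangle$ by a purely imaginary number, so (3) still holds. The last line of (3) is the quadratic form of the matrix
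$$\begin{pmatrix}a&-2q\sqrt{E_-}\\-2q\sqrt{E_-}&b\end{pmatrix},$$
whose least eigenvalue is $\delta$. Hence $\|g\|\ge\delta\|f\|$. The step from (3) to (4) shows that this eigenvalue is at least $\min(a,b)(1-q/F)>0$. Now apply (1). ∎

This also explains the equation $q=F$: it says that the determinant of the matrix vanishes.

### 4.2 The density matrix

Corollary 3.2 of [PGP] gives the decay rate
$$q_*=\frac{G}{4\sqrt{E_-}}$$
for $P_-$. Its proof uses a contour integral, gives no prefactor, and requires $m-q_*^2$ to lie in the gap. We show that this condition is automatic when $P_-\neq0$, and we obtain an explicit prefactor.

**Proposition 3.** *If $|\mathbf q|=q<q_*$, then $\|WP_-W^{-1}\|\le(1-q^2/q_*^2)^{-1/2}$. Consequently,*
$$\omega_\epsilon^{-2}|\langle\chi_1,P_-\chi_2\rangle|\le\frac{\omega_\epsilon^{-1}e^{2q\epsilon}}{\sqrt{1-q^2/q_*^2}}\;e^{-q|x_1-x_2|}.$$

Step 1 below proves an inequality of Payne–Pólya–Weinberger type [PPW]. Step 2 is an invariant-cone argument of the kind used for exponential dichotomies. Angle bounds of the same form, for bounded off-diagonal perturbations, appear in [AMS].

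*Proof.* We may assume $P_-\ne0$ and $q>0$. Since $\Omega$ is bounded, $H$ has discrete spectrum.

*Step 1: $G\le4E_-$.* Let $\lambda$ be the largest eigenvalue in the lower band, with eigenfunction $u$. The derivation of (3) is valid for every real $E$ and every weight vector. Apply it with both $E$ and $E_-$ replaced by $\lambda$, with a weight vector $\mathbf p$ of length $p>0$, and with $f=e^{\mathbf p\cdot x}u$. Then $g=0$, and completing the square gives
$$0\ge(E_+-5\lambda-p^2)\|f_+\|^2+\bigl(p\|f_-\|-2\sqrt\lambda\,\|f_+\|\bigr)^2.$$
If $E_+>5\lambda$, this forces $f=0$ for small $p$, which is impossible. So $G\le E_+-\lambda\le4\lambda\le4E_-$.

It follows that $q^2<q_*^2\le G/4$. In particular, $c=m-q^2$ lies in the gap.

*Step 2: two monotone quantities.* Define $\theta\in(0,\pi/4)$ by $\sin2\theta=q/q_*$. Let $u$ be a finite linear combination of eigenfunctions, and put
$$f(t)=We^{t(H-c)}u,\qquad X=\|P_+f(t)\|,\qquad Y=\|P_-f(t)\|.$$
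By (1), $f'=(H-m+K)f$. Pair this equation with $f_+$ and with $f_-$. Skew-symmetry and (2) give
$$(X^2)'\ge G(X^2-XY\sin2\theta),\qquad -(Y^2)'\ge G(Y^2-XY\sin2\theta).$$
Let $(\alpha,\beta)$ be either $(\cos\theta,\sin\theta)$ or $(\sin\theta,\cos\theta)$. Then
$$(\alpha^2X^2-\beta^2Y^2)'\ge G(\alpha X-\beta Y)^2\ge0.$$

If $u\in\operatorname{Ran}P_-$, then $f(t)\to0$ as $t\to+\infty$. The first choice of $(\alpha,\beta)$ then gives $X\le Y\tan\theta$ at $t=0$.

If $u\in\operatorname{Ran}P_+$, then $f(t)\to0$ as $t\to-\infty$. The second choice gives $Y\le X\tan\theta$ at $t=0$.

*Step 3: conclusion.* For any finite linear combination $u$ of eigenfunctions, put $\phi=WP_-u$ and $\psi=WP_+u$. By Step 2, $\phi$ makes an angle at most $\theta$ with $\operatorname{Ran}P_-$, and $\psi$ makes an angle at most $\theta$ with $\operatorname{Ran}P_+$. The addition formula for the sine gives
$$|\langle\phi,\psi\rangle|\le\|P_+\phi\|\|P_+\psi\|+\|P_-\phi\|\|P_-\psi\|\le\sin2\theta\,\|\phi\|\|\psi\|.$$
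Hence
$$\|Wu\|^2=\|\phi+\psi\|^2\ge\cos^2 2\theta\,\|WP_-u\|^2.$$
Such $u$ are dense and $W^{\pm1}$ are bounded, so the norm bound follows. The kernel bound follows as in the last line of Section 2. ∎

### 4.3 Unbounded domains and singular potentials

In [PGP], infinite volume and the Kronig–Penney model are discussed only in remarks. Since (4) uses neither compactness nor boundary regularity, the standard continuation argument of [CT] covers both.

**Proposition 4.** *Let $\Omega\subset\mathbb R^d$ be any open set, let $\mathbf A\in L^2_{\rm loc}(\Omega)$ be real, and let $\nu\ge0$ be a locally finite Borel measure on $\Omega$. Suppose that the form*
$$h(\psi)=\|D\psi\|^2+\int|\psi|^2\,d\nu,\qquad\psi\in C_c^\infty(\Omega),$$
*is closable, and let $H$ be the operator of its closure. If $\sigma(H)\subset[0,E_-]\cup[E_+,\infty)$, then Theorem 1 holds for $H$.*

*Proof.* Choose a unit vector $n$ with $n\cdot(x_1-x_2)=|x_1-x_2|$, and put $D_n=n\cdot D$. By density, $D_n$ is skew-symmetric on the form domain and satisfies $\|D_n\psi\|^2\le h(\psi)$ there. In particular, it is $H$-bounded with relative bound zero. For $\zeta\in\mathbb C$ define
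$$T(\zeta)=H-E-\zeta^2+2\zeta D_n\quad\text{on }\mathcal D(H).$$
The product rule, applied to the form $h$, gives
$$T(\zeta+is)=e^{isn\cdot x}\,T(\zeta)\,e^{-isn\cdot x}\qquad(s\in\mathbb R).\tag{5}$$

For real $\zeta$ with $|\zeta|<q_c$, the proof of (4) applies to $g=T(\zeta)f$. By (5), $T(\zeta)$ is bounded below at every point of the strip $|\operatorname{Re}\zeta|<q_c$. Since $D_n$ has relative bound zero, this remains true when $\mathcal D(H)$ carries the graph norm.

We use the method of continuity. It states that a norm-continuous family of bounded operators between Banach spaces, each bounded below and indexed by a connected set, is invertible everywhere if it is invertible at one point. As $T(0)$ is invertible, $T(\zeta)^{-1}$ exists and is analytic throughout the strip.

The $\chi_j$ have bounded support, so
$$\Phi(\zeta)=\int_\Omega e^{-\zeta n\cdot x}\chi_1\;T(\zeta)^{-1}\bigl(e^{\zeta n\cdot x}\chi_2\bigr)\,dx$$
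is analytic in the strip. By (5), it equals $\langle\chi_1,(H-E)^{-1}\chi_2\rangle$ on the imaginary axis, and so it is constant. Estimating $\Phi(q)$ by (4), as in the last line of Section 2, finishes the proof. ∎
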